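\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Real}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Generic uniqueness for the NVW equation]{Generic uniqueness of dissipative solutions for the nonlinear variational wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35A02, 35L70; Secondary: 35B60, 35R60}
\keywords{Nonlinear variational wave equation, uniqueness, dissipative solutions, prevalence}

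\begin{abstract}
For generic initial data, the equation $u_{tt}-c(u)(c(u)u_x)_x=0$ is shown to have exactly one global dissipative solution, which is stable under all perturbations of finite energy. The set of such data is residual in $H^1\times L^2$ and prevalent in $C^{1,s}\times C^{s}$ for every $s<\frac12$. The wave speed $c$ need not be monotone. For arbitrary data of finite energy we prove that dissipative solutions exist, that they all solve one characteristic system, and that they cannot branch until both wave families break at the same point or a wave breaks at a critical point of $c$.
\end{abstract}

\maketitle

\section{Introduction}

The nonlinear variational wave (NVW) equation
\begin{equation}\label{NVW}
u_{tt}-c(u)\big(c(u)u_x\big)_x=0,\qquad (u,u_t)|_{t=0}=(u_0,u_1),
\end{equation}
describes planar waves in the director field of a nematic liquid crystal \cite{HS}. In that model $c^2(u)=k_1\cos^2u+k_2\sin^2u$, so $c$ is not monotone. The Hunter--Saxton (HS) equation arises from \eqref{NVW} as an approximation for waves traveling in one direction.

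Like the HS equation and the Camassa--Holm (CH) equation, \eqref{NVW} exhibits wave breaking \cite{GHZ,GG}. With
\begin{equation}\label{def:RS}
R=u_t+c(u)u_x,\qquad S=u_t-c(u)u_x,\qquad \kappa=\frac{c'}{4c},
\end{equation}
smooth solutions satisfy
\begin{equation*}
R_t-cR_x=\kappa(R^2-S^2),\qquad S_t+cS_x=\kappa(S^2-R^2).
\end{equation*}
Thus $R$ can blow up along a backward characteristic and $S$ along a forward one, while $u$ stays continuous. The energy which concentrates in this process can be kept or discarded. Keeping it leads to the conservative solutions, which exist for all data of finite energy \cite{BZ,HR} and are unique \cite{BCZ}. Discarding it leads to the dissipative solutions. These were constructed for monotone wave speeds by Zhang and Zheng \cite{ZZ1,ZZ2} and by Bressan and Huang \cite{BH}.

Our subject is the uniqueness of dissipative solutions. For the models with one family of characteristics it is settled, see Dafermos \cite{Daf} for the HS equation, and Jamr\'oz \cite{J} and Grunert \cite{G} for the CH equation. The proof in \cite{G}, which is our starting point, has two parts. A one-sided bound on $u_x$ and a transport equation for an energy measure force the solution to satisfy a Lagrangian system with discontinuous right hand side. That system has only one solution, essentially because its discontinuities are crossed transversally, cf.\ \cite{BC}. For \eqref{NVW} the second part breaks down. As observed in \cite{BH}, transversality is lost where $R$ and $S$ blow up together, and it is also lost where $c'(u)=0$. Uniqueness is left open in \cite{BH} and is listed as an open problem in \cite{GV}. We are not aware of any earlier uniqueness theorem for dissipative solutions of \eqref{NVW} that is valid beyond wave breaking, even for $c'>0$.

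We prove the following, with no sign condition on $c'$.
\begin{itemize}
\item For generic data there is exactly one global dissipative solution, and it is stable, see Theorems~\ref{thm:main} and~\ref{thm:stab}. This is the main result. It holds on a dense $G_\delta$ subset of the energy space. It also holds with probability one if $u_0'$ and $u_1$ are locally bounded and an arbitrarily small random H\"older function is added to $u_1$.
\item For all data of finite energy, dissipative solutions exist and are described by a semilinear characteristic system, see Theorems~\ref{thm:exist} and~\ref{thm:repr}.
\item For all data of finite energy, uniqueness persists through wave breaking until one of the two degeneracies above occurs, see Theorem~\ref{thm:simple}.
\end{itemize}

Here is the idea. Label the backward and forward characteristics by their initial positions $X$ and $Y$. Along the characteristic $X$ the Riccati equation for $R$ can be linearized, so that
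\begin{equation*}
R=\frac ba,\qquad \binom ab=M(X,Y)\binom1{R_0(X)},
\end{equation*}
and the wave breaks when $a$ vanishes. The matrix $M$ solves a linear equation whose coefficients come from $u$ and from the other family. Since energy that has been discarded never returns, $M$ has bounded variation in $X$, however rough the data are. It follows that the characteristic $X$ is unbroken exactly when $\arctan R_0(X)$ lies between two curves of bounded variation. A typical function $R_0$ is too irregular to follow any such curve: its graph stays within distance $\eps$ of the curve only on a set of measure $O(\eps)$, uniformly in the curve. A perturbation of size $\eps$ therefore changes the fate of at most $O(\eps)$ of the energy. This takes the place of transversality.

Characteristic coordinates for \eqref{NVW} go back to \cite{BZ}, and our system is a version of the one in \cite{BH}, where a related estimate in $X$ is used to obtain compactness. Identifying a given weak solution through its energy measure is the strategy of \cite{BCZ,G}. That irregular functions can restore uniqueness is known for ordinary differential equations from \cite{Dav,CG}, and in terms of prevalence from \cite{GaGu}. Uniform bounds for local times along families of curves were studied in \cite{BB}. In our setting the irregularity sits in the initial data and the equation is left unchanged.

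Finally, we stress that uniqueness is not claimed for every datum. The data in Theorem~\ref{thm:stab} are necessarily rough. For a given smooth datum we prove uniqueness only on the time interval provided by Theorem~\ref{thm:simple}.

\section{Dissipative solutions and the characteristic system}\label{sec:def}

Throughout, $c\in C^2(\Real)$, $0<c_0\le c\le c_1$, and $c'$, $c''$ are bounded. Then $\kappa$ and $k=\kappa/(2c)$ are bounded and Lipschitz continuous. All constants may depend on $c$. For $d=(u_0,u_1)$ in $\D=H^1(\Real)\times L^2(\Real)$ we define $R_0$, $S_0$ by \eqref{def:RS} and put $E_0=\norm{R_0}_2^2+\norm{S_0}_2^2$. We say that $m_t+j_x\le g$ holds with initial value $m_0$ if
\begin{equation*}
\iint(\varphi_tm+\varphi_xj+\varphi g)+\int\varphi(0,\cdot)m_0\ge0\quad\text{for all }0\le\varphi\in C_c^1([0,\infty)\times\Real),
\end{equation*}
and equations are understood in the same way.

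\begin{definition}[Dissipative solutions]\label{def:diss}
A continuous function $u$ on $[0,\infty)\times\Real$ is a weak solution with data $d\in\D$ if $u(0,\cdot)=u_0$, if $u_t,u_x\in L^\infty_\loc([0,\infty);L^2(\Real))$, and if
\begin{equation}\label{weak}
R_t-(cR)_x=-\kappa(R-S)^2,\qquad S_t+(cS)_x=-\kappa(R-S)^2
\end{equation}
hold with initial values $R_0$, $S_0$. It is dissipative if in addition
\begin{enumerate}
\item\label{cond:ol} $c'(u)R$ and $c'(u)S$ are essentially bounded from below on every compact subset of $\{t>0,\ c'(u)\ne0\}$,
\item\label{cond:en} $G=2\kappa(R^2S-RS^2)$ belongs to $L^1_\loc([0,\infty)\times\Real)$, and there are measurable families of positive measures $\mu(t)$, $\nu(t)$, with masses locally bounded in $t$, such that
\begin{equation}\label{balance}
\mu_t-(c\mu)_x\le G,\qquad \nu_t+(c\nu)_x\le-G
\end{equation}
hold with initial values $R_0^2$, $S_0^2$. For a.e.\ $t$ their absolutely continuous parts are $R^2dx$ and $S^2dx$, and their singular parts are concentrated on $\{c'(u(t,\cdot))=0\}$.
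\end{enumerate}
\end{definition}

Each equation in \eqref{weak} is a rewriting of the usual weak form of \eqref{NVW}. The measures are of the kind used for conservative solutions in \cite{BZ,BCZ}. If $c'>0$, they can be dispensed with. A weak solution is then dissipative if and only if it satisfies the one-sided bound \eqref{cond:ol}, cf.\ \cite{BHY,GV}, and its energy does not exceed the initial energy, see Appendix~\ref{app}.

Adding the inequalities \eqref{balance} and testing with cutoffs of backward light cones gives
\begin{equation}\label{energy}
\mu(t,\Real)+\nu(t,\Real)\le E_0\quad\text{for a.e. }t.
\end{equation}
Hence $u$ is H\"older continuous in $(t,x)$ with exponent $\frac12$ and a constant controlled by $E_0$. The reflection $x\mapsto-x$ exchanges the two families. We mostly treat the backward family and call the corresponding statement for the forward family its mirror.

Let $\Delta=\{(X,Y)\mid Y\le X\}$ and $\Delta_L=\Delta\cap[-L,L]^2$. The point $(X,Y)$ stands for the intersection of the backward characteristic issuing from $X$ with the forward one issuing from $Y$. Its time will be $T(X,Y)$ and its position $P(X,Y)$. Quantities belonging to the forward family carry a bar. We write
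\begin{equation*}
\A(Z)=\begin{pmatrix}K&-J\\-H&K\end{pmatrix}\quad\text{for}\quad Z=\begin{pmatrix}J&K\\K&H\end{pmatrix}.
\end{equation*}

\begin{definition}[Lagrangian solutions]\label{def:lag}
A Lagrangian solution on $\Delta$, or on $\Delta_L$, consists of continuous functions $U,T,P$, locally bounded Borel $2\times2$ matrices $M,\bar M$, and Borel functions $\theta,\bar\theta$ with values in $[0,1]$. Setting
\begin{align*}
\psi&=\binom ab=M\binom1{R_0(X)},& Z&=\begin{pmatrix}J&K\\K&H\end{pmatrix}=\theta\,\psi\psi^\top,\\
\bar\psi&=\binom{\bar a}{\bar b}=\bar M\binom1{S_0(Y)},&\bar Z&=\begin{pmatrix}\bar J&\bar K\\\bar K&\bar H\end{pmatrix}=\bar\theta\,\bar\psi\bar\psi^\top,
\end{align*}
we require the following.
\begin{enumerate}
\item On the diagonal $M=\bar M=I$ and $(U,T,P)=(u_0(X),0,X)$. With $c=c(U)$ and $k=k(U)$, the equations
\begin{subequations}\label{sys}
\begin{align}
-M_Y&=k\A(\bar Z)M,&-U_Y&=\frac{\bar K}{2c},&-T_Y&=\frac{\bar J}{2c},&P_Y&=\frac{\bar J}2,\label{sysY}\\
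\bar M_X&=k\A(Z)\bar M,&U_X&=\frac K{2c},&T_X&=\frac J{2c},&P_X&=\frac J2\label{sysX}
\end{align}
\end{subequations}
hold in integrated form for every $X$ and for every $Y$, respectively.
\item\label{cond:stop} For a.e.\ $X$ the function $\theta(X,\cdot)$ is non-decreasing, equals $1$ at $Y=X$, and is locally constant on $\{a\ne0\}$. If $a(X,Y_0)=0$ and $c'(U(X,Y_0))\ne0$, then $\theta(X,Y)=0$ whenever $T(X,Y)>T(X,Y_0)$. The mirror statement holds for the non-increasing function $\bar\theta(\cdot,Y)$.
\end{enumerate}
\end{definition}

Time runs in the direction of increasing $X$ and decreasing $Y$. By the first zero of $a(X,\cdot)$ we therefore mean the largest one.

\begin{theorem}\label{thm:exist}
For every $d\in\D$ there is a Lagrangian solution on $\Delta$. Every Lagrangian solution on $\Delta$ defines a dissipative solution through $u(T,P)=U$.
\end{theorem}

\subsection{Estimates for $M$}
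The measure $\theta_Y$ is non-negative and is carried by $\{a=0\}$. Hence, for a.e.\ $X$, the functions $J$ and $K$ are absolutely continuous in $Y$ and
\begin{equation}\label{JKH}
\begin{gathered}
-J_Y=2k(\bar KJ-\bar JK),\qquad -H_Y\le2k(\bar KH-\bar HK),\\
-K_Y=k(2K\bar K-\bar JH-J\bar H).
\end{gathered}
\end{equation}
The mirror relations are obtained by exchanging barred and unbarred quantities and replacing $-\partial_Y$ by $\partial_X$.

\begin{lemma}\label{lem:BV}
Let a Lagrangian solution on $\Delta_L$ be given, and set $M=I$ and $U=u_0(X)$ for $Y>X$. There is a constant $C$, depending only on $L$ and an upper bound for $E_0$, such that $|M|+|M^{-1}|\le C$ and
\begin{equation}\label{BV}
\sum_i\sup_{|Y|\le L}\big|(M,U)(X_{i+1},Y)-(M,U)(X_i,Y)\big|\le C
\end{equation}
for all $-L\le X_0<\dots<X_n\le L$. The mirror bounds hold for $\bar M$.
\end{lemma}

\begin{proof}
We use only the equations for $M$, $\bar M$, $U_Y$ and the monotonicity of $\theta,\bar\theta$. These give the first line of \eqref{JKH} and its mirror as inequalities. The right hand sides cancel in the sum, so $-(\tr Z)_Y+(\tr\bar Z)_X\le0$. Integration over the triangle between $(X,Y)$ and the diagonal yields
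\begin{equation*}
\int_Y^X\tr Z(X',Y)\,dX'+\int_Y^X\tr\bar Z(X,Y')\,dY'\le4L+E_0.
\end{equation*}
Since $Z,\bar Z\ge0$, Gronwall's inequality bounds $M^{\pm1}$ and $\bar M^{\pm1}$.

For a.e.\ $Y$, the function $\bar\theta(\cdot,Y)$ is monotone and $\int|\bar M_X|\,dX\le C$. Thus $\bar Z(\cdot,Y)$, extended by zero for $X<Y$, has total variation at most $C(1+S_0^2(Y))$. With $F'=2c$ we have
\begin{equation}\label{FU}
F(U(X,Y))=F(u_0(X))+\int_Y^X\bar K(X,Y')\,dY',
\end{equation}
which proves \eqref{BV} for $U$. Consequently $B=k(U)\A(\bar Z)$ also has variation at most $C(1+S_0^2(Y))$ in $X$. By Duhamel's formula,
\begin{equation*}
\sup_Y|M(X_{i+1},Y)-M(X_i,Y)|\le C\int_{-L}^L|B(X_{i+1},Y)-B(X_i,Y)|\,dY,
\end{equation*}
and we sum over $i$. The same argument applies to $\bar M$, because $\int|U_Y|\,dY\le C$.
\end{proof}

In particular $|Z|\le C(1+R_0^2(X))$ and $|\bar Z|\le C(1+S_0^2(Y))$. Write the first row of $M$ as $\varrho\,(\cos\beta,\sin\beta)$, where $\beta$ is continuous in $Y$ and vanishes for $Y\ge X$. Both $\varrho$ and $\det M$ lie between $1/C$ and $C$. With $w=\arctan R_0(X)$,
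\begin{equation}\label{angle}
a=\varrho\sqrt{1+R_0^2}\,\cos(\beta-w),\qquad \beta_Y=\frac{\det M}{\varrho^2}\,k(U)\bar J.
\end{equation}
Along a line $X=\mathrm{const}$, both $U$ and $\beta$ are therefore continuous functions of $T$, and $\beta$ is strictly monotone in $T$ where $c'(U)\ne0$. Moreover $\beta$ is bounded. Hence any two paths $Y\mapsto M_i$ of the above kind, for possibly different $X$ and different solutions, satisfy
\begin{equation}\label{angleLip}
\sup_{Y'\ge Y}|\beta_1-\beta_2|\le C\sup_{Y'\ge Y}|M_1-M_2|.
\end{equation}

\subsection{Solving the characteristic system}
For $n\ge1$ consider the equations for $M$ and $\bar M$ together with \eqref{FU}. Replace condition \eqref{cond:stop} by the delayed rule that $\theta^n(X,Y)=1$ if $a^n(X,\cdot)>0$ on $[Y+\frac1n,X]$ and $\theta^n(X,Y)=0$ otherwise, and by its mirror. On a strip $\{s\le X-Y\le s+h\}$ with $h\le\frac1n$, the weights $\theta^n,\bar\theta^n$ are determined by the preceding strips. The integral of $1+R_0^2+S_0^2$ over intervals of length $h$ tends to zero uniformly with $h$. For small $h$ the integral equations on the strip are thus solved by a contraction in the supremum norm. The proof of Lemma~\ref{lem:BV} applies to this system, so the solution extends to $\Delta$, with bounds independent of $n$.

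By \eqref{BV}, the maps $X\mapsto(M^n,U^n)(X,\cdot)$ have uniformly bounded variation, and they take values in a fixed compact subset of $C([-L,L])$. By Helly's theorem, along a subsequence $(M^n,U^n)\to(M,U)$ for every $X$, locally uniformly in $Y$. Likewise $\bar M^n\to\bar M$ for every $Y$, locally uniformly in $X$. We may also assume $\theta^n\to\theta$ and $\bar\theta^n\to\bar\theta$ weakly-$*$. The integral equations are linear in the weights, so they hold in the limit on almost every line.

For a.e.\ $X$ we can take $\theta(X,\cdot)$ non-decreasing. Fix $X$. On a compact interval where $a\ne0$, the function $\theta^n(X,\cdot)$ is constant for large $n$. It is eventually $1$ at $Y$ if $a>0$ on $[Y,X]$, and eventually $0$ at $Y$ if $a(X,Y')<0$ for some $Y'>Y$. By dominated convergence, applied on intervals with rational endpoints, $\theta$ has the same three properties for a.e.\ $X$. We redefine $U$ by \eqref{FU}, and then $M$ and $\bar M$ by their equations, on the exceptional null sets of lines.

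Now \eqref{JKH} and its mirror hold. In particular $-K_Y=\bar K_X$, and therefore
\begin{equation*}
\int_Y^X\bar K(X,Y')\,dY'-\int_Y^XK(X',Y)\,dX'=\int_Y^X(S_0-R_0)=F(u_0(Y))-F(u_0(X)).
\end{equation*}
With \eqref{FU} this gives the equation for $U_X$ and the continuity of $U$. In the same way, the identities
\begin{equation*}
J_Y=\bar J_X,\qquad (J/c)_Y=\frac{2k}c(\bar JK+J\bar K)=-(\bar J/c)_X
\end{equation*}
show that the functions $P$ and $T$ defined by \eqref{sysY} satisfy \eqref{sysX}. If $a(X,Y_0)=0$ and $c'(U(X,Y_0))\ne0$, then by \eqref{angle} the function $a$ changes sign at time $T(X,Y_0)>0$. Hence $\theta$ vanishes at all later times. We have found a Lagrangian solution.

\subsection{The return to the variables $(t,x)$}
We proceed as in \cite{BZ}. Given a Lagrangian solution on $\Delta$, let $\Xi=(T,P)$. By \eqref{sys} we have $Y\le P\le X$ and $X-Y\le2c_1T$. So $\Xi$ is proper and, by the Poincar\'e--Miranda theorem, maps $\Delta$ onto $[0,\infty)\times\Real$. Any two points $q,q'\in\Delta_L$ are joined by a path, consisting of a horizontal and a vertical segment, along which $T$ or $P$ is monotone. Since $K^2=JH$ and $\bar K^2=\bar J\bar H$, the Cauchy--Schwarz inequality gives $|U(q)-U(q')|^2\le C|\Xi(q)-\Xi(q')|$. Thus $u\circ\Xi=U$ defines a continuous function. The same paths show that the fibers of $\Xi$ are connected.

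If both labels are reparametrized by a primitive of $1+R_0^2+S_0^2$, then $\Xi$ and $U$ become locally Lipschitz, so the area formula applies. Almost every point has a finite fiber, hence a single preimage, and
\begin{equation*}
dt\,dx=\Xi_\#\Big(\frac{J\bar J}{2c}\,dX\,dY\Big).
\end{equation*}
Define $R$ and $S$ almost everywhere by $R\circ\Xi=K/J$ and $S\circ\Xi=\bar K/\bar J$. By \eqref{sys},
\begin{equation*}
dT\wedge dU=\frac{R-S}{2c}\,dT\wedge dP,\qquad dU\wedge dP=\frac{R+S}2\,dT\wedge dP,
\end{equation*}
and the left hand sides vanish where $J\bar J=0$. Integration by parts against $\varphi\circ\Xi$ shows that $R$ and $S$ are given by \eqref{def:RS}.

Let $\mu=\Xi_\#(\frac{H\bar J}{2c}dXdY)$ and $\nu=\Xi_\#(\frac{\bar HJ}{2c}dXdY)$. The set $\{J>0\}$ contributes $R^2dt\,dx$ to $\mu$. The set $\{J=0\}$ is mapped to a null set. Almost everywhere on it $K=K_Y=0$, so $kH\bar J=0$ by \eqref{JKH}, and then also $kH\bar K=0$. Hence the singular part of $\mu$ is concentrated on $\{c'(u)=0\}$. Together with the mirror statement, this also shows that the right hand sides of the relations for $K$ and $H$ in \eqref{JKH} vanish a.e.\ on $\{J\bar J=0\}$. Elsewhere they equal $-\kappa(R-S)^2\frac{J\bar J}{2c}$ and $G\frac{J\bar J}{2c}$. In particular $G\in L^1_\loc$. Since
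\begin{equation*}
-(\varphi\circ\Xi)_Y=(\varphi_t-c\varphi_x)\frac{\bar J}{2c},
\end{equation*}
testing these relations with $\varphi\circ\Xi$ gives \eqref{weak} and \eqref{balance}. The argument for \eqref{energy} shows that the time marginal of $\mu+\nu$ is at most $E_0\,dt$. So the measures disintegrate as required and $R,S\in L^\infty([0,\infty);L^2)$.

It remains to check the one-sided bound. Let $Q$ be a compact subset of $\{t>0,\ c'(u)>0\}$. There are $\eta,\kappa_0>0$ such that $\kappa\ge\kappa_0$ on every backward characteristic during the last $\eta$ units of time before it reaches a point of $Q$. Almost every point of $Q$ is of the form $\Xi(X,Y)$, where $J(X,Y)>0$ and $X$ satisfies Definition~\ref{def:lag}~\eqref{cond:stop}. Choose $Y_1$ with $T(X,Y_1)=T(X,Y)-\eta$. Then $a\ne0$ on $[Y,Y_1]$, and there $r=b/a$ satisfies $r_Y=k(\bar H-\bar Jr^2)$. Let $B>0$ be a bound for $\int_Y^{Y_1}k\bar H$, uniform over $Q$, and suppose that $r(Y)\le-2B$. The function $\tilde r(Y')=r(Y')-\int_Y^{Y'}k\bar H$ is non-increasing, so $r\le\tilde r/2<0$ and $(1/\tilde r)_Y\ge k\bar J/4$. As $\int_Y^{Y_1}k\bar J\ge\kappa_0\eta$, we get $r(Y)\ge-4/(\kappa_0\eta)$. Thus $R$ is bounded from below on $Q$. Where $c'(u)<0$ we argue with $-r$ and $-k$. This proves Theorem~\ref{thm:exist}.

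\section{Representation of dissipative solutions}\label{sec:repr}

Since $c(u)$ is merely H\"older continuous, a point may lie on several characteristics of one family. We use the energy measures to select the right ones and prove the following converse of Theorem~\ref{thm:exist}. Let $\Gamma_L=\{(t,x)\mid t\ge0,\ |x|+c_1t\le L\}$.

\begin{theorem}\label{thm:repr}
Let $u$ be a dissipative solution and $L>0$. Then there is a Lagrangian solution on $\Delta_L$ with the same data such that $U=u\circ\Xi$ and $\Xi(\Delta_L)\supset\Gamma_L$, where $\Xi=(T,P)$. It has the following two properties and their mirrors.
\begin{enumerate}
\item\label{repr:stop} For a.e.\ $X$, if $a(X,Y_0)=0$ and $c'(U(X,Y_0))\ne0$, then $\theta(X,Y)=0$ for all $Y\le Y_0$.
\item\label{repr:bd} If $|R|\le B$ a.e.\ on a relatively open set $O\subset[0,\infty)\times\Real$, then for a.e.\ $X$ we have $|K|\le BJ$ at all $Y$ with $\Xi(X,Y)\in O$.
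\end{enumerate}
\end{theorem}

{\it Notation:} We fix $t_*>L/c_0$ and work on $[0,t_*]$. In this section constants may depend on $u$ and $t_*$, and are locally uniform in the labels. We define $S(t,x)$ pointwise as the limit of the averages of $S(t,\cdot)$ over $[x-\frac1n,x+\frac1n]$ when a finite limit exists, and as zero otherwise. The same is done for $R$.

\subsection{The choice of characteristics}
Let $\gamma$ be a $C^1$ curve with $-c_1\le\gamma'\le0$. Test the inequality for $\nu$ with a fixed cutoff times $\Phi((x-\gamma(t))/h)$, where $\Phi$ decreases from $1$ to $0$ and $\Phi'\le-\frac14$ on $[-1,1]$. Since $c-\gamma'\ge c_0$, we obtain $\int_0^{t_*}\nu(t,[\gamma-h,\gamma+h])\,dt\le Ch$ for $h\le1$. By Jensen's inequality and Fatou's lemma,
\begin{equation}\label{trace}
\int_0^{t_*}S^2(t,\gamma(t))\,dt\le C.
\end{equation}

Let $m(t)=dx+\mu(t)$ and $v=-c(u)$. Because $c(u)_x=2\kappa(R-S)$,
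\begin{equation}\label{eq:m}
m_t+(vm)_x\le gm,\qquad g=\frac{G-2\kappa(R-S)}{1+R^2},
\end{equation}
with initial value $m_0=(1+R_0^2)dx$. Here we used that $g$ vanishes on $\{c'(u)=0\}$, which carries the singular part of $m$. Note that $|g|\le C(1+S^2)$ everywhere.

\begin{lemma}\label{lem:char}
There are a continuous function $y(t,X)$, non-decreasing in $X$, with $y_t=-c(u(t,y))$ and $y(0,X)=X$, and a function $0\le\lambda(t,X)\le C(1+R_0^2(X))$, such that $m(t)=y(t,\cdot)_\#(\lambda\,dX)$ for a.e.\ $t$, and $\lambda_t\le g(t,y)\lambda$ with initial value $1+R_0^2$.
\end{lemma}

\begin{proof}
We adapt the regularization used for the superposition principle in \cite[Chapter~8]{AGS}. Setting $m=m_0$ and $v=g=0$ for $t<0$ makes \eqref{eq:m} valid on $\Real^2$. Let $\chi_\delta\ge0$ be a mollifier supported in $(0,\delta)\times(-\delta,\delta)$, and let
\begin{equation*}
m^\delta=m*\chi_\delta\ge1,\qquad v^\delta=\frac{(vm)*\chi_\delta}{m^\delta},\qquad g^\delta=\frac{(gm)*\chi_\delta}{m^\delta}.
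\end{equation*}
Then $|v^\delta|\le c_1$, $v^\delta\to v$ locally uniformly for $t>0$, and $m^\delta(0,\cdot)\to m_0$ in $L^1_\loc$. Let $y^\delta(t,\xi)$ be the integral curves of $v^\delta$, labeled increasingly. The function $\lambda^\delta=m^\delta(t,y^\delta)y^\delta_\xi$ satisfies $\lambda^\delta_t\le g^\delta(t,y^\delta)\lambda^\delta$. We choose the label $\xi$ such that $y^\delta(0,0)=0$ and
\begin{equation*}
\lambda^\delta(0,\xi)+\int_0^{t_*}|g^\delta(t,y^\delta)|\lambda^\delta\,dt=1.
\end{equation*}
Then $0\le y^\delta_\xi\le\lambda^\delta\le1$. Since $m_0$ and $|g|m$ are locally finite, the labels of the curves meeting a given bounded set remain bounded as $\delta\to0$.

Along a subsequence, $y^\delta\to y$ locally uniformly, while $\lambda^\delta\to\lambda$ and $\lambda^\delta(0,\cdot)\to\lambda_0$ weakly-$*$. In the limit $y_t=v(t,y)$, $0\le y_\xi\le\lambda$, $m(t)=y(t,\cdot)_\#(\lambda\,d\xi)$, and $m_0=y(0,\cdot)_\#(\lambda_0\,d\xi)$. Furthermore, $g^\delta(t,y^\delta)\lambda^\delta\to g(t,y)\lambda$ weakly. This is clear if $g$ is replaced by a continuous function $\tilde g$. On a bounded set of labels the replacement changes both expressions in $L^1$ by at most $\int_Q|g-\tilde g|\,dm\,dt$, with $Q$ compact and independent of $\delta$, and this can be made arbitrarily small.

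Hence $\lambda_t\le g(t,y)\lambda$ with initial value $\lambda_0$. By \eqref{trace} and Gronwall's inequality, $\lambda\le C\lambda_0$. As $m_0$ has no atoms, $\lambda_0$ vanishes on every interval on which $y(0,\cdot)$ is constant. On such an interval $\lambda=0$ and $y_\xi=0$. So $y$ is a continuous function of $t$ and $X=y(0,\xi)$. We take the density of $y(0,\cdot)_\#(\lambda(t,\cdot)\,d\xi)$ as the new $\lambda$.
\end{proof}

\subsection{The equations along the characteristics}\label{sub:along}
Let $\Sigma\subset\{c'(u)=0\}$ be a Borel null set carrying the singular part of $\mu$. Evaluating $R$ at $(t,y(t,X))$, we set
\begin{equation*}
Z=\begin{pmatrix}J&K\\K&H\end{pmatrix}=\frac\lambda{1+R^2}\begin{pmatrix}1&R\\R&R^2\end{pmatrix}\ \text{ if }(t,y)\notin\Sigma,\qquad Z=\diag(0,\lambda)\ \text{ otherwise}.
\end{equation*}
For a.e.\ $t$, the map $y(t,\cdot)$ pushes $J\,dX$ forward to $dx$ and $K\,dX$ to $R\,dx$.

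The functions $f=1$ and $f=R$ satisfy $f_t-(cf)_x=f^*$, with $f^*=-2\kappa(R-S)$ and $f^*=-\kappa(R-S)^2$, respectively. As in \cite{Daf}, we test with a cutoff of the region between two characteristics. A transition layer of width $h$ at the characteristic $\gamma$ produces an error bounded by
\begin{equation*}
\frac Ch\int_{\gamma-h}^{\gamma+h}|c(u)-c(u(t,\gamma))|\,|f|\,dx\le C\norm{u_x}_{L^2(\gamma-h,\gamma+h)}\norm f_{L^2(\gamma-h,\gamma+h)},
\end{equation*}
which tends to zero in $L^1(0,t_*)$. Thus $\frac d{dt}\int_{X_1}^{X_2}fJ\,dX=\int_{X_1}^{X_2}f^*J\,dX$ for all $X_1<X_2$, with the correct initial value. This gives equations for $J$ and $K$, and Lemma~\ref{lem:char} then gives an inequality for $H=\lambda-J$. Since $\kappa R^2J=\kappa H$, they can be written, for a.e.\ $X$, as
\begin{equation}\label{Zt}
Z_t=AZ+ZA^\top-\diag(0,\mathfrak d),\qquad A=\kappa\begin{pmatrix}S&-1\\-S^2&S\end{pmatrix}.
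\end{equation}
Here $\mathfrak d\ge0$ is a measure, $A\in L^1(0,t_*)$ by \eqref{trace}, and the initial value is $\psi_0\psi_0^\top$ with $\psi_0=(1,R_0(X))^\top$. We take $J,K$ continuous and $H$ right continuous in $t$.

\begin{lemma}\label{lem:rank}
Let $A$ be any integrable matrix function. Suppose that $Z\ge0$ solves the differential equation in \eqref{Zt} with $\mathfrak d\ge0$ and initial value $\psi_0\psi_0^\top\neq0$. Let $\psi=(a,b)^\top$ solve $\psi'=A\psi$, $\psi(0)=\psi_0$. Then $Z=\theta\psi\psi^\top$, where $\theta\ge0$ is non-increasing, starts at $1$, and is locally constant on $\{a\ne0\}$.
\end{lemma}

\begin{proof}
Let $M$ be the fundamental matrix. Then $M^{-1}ZM^{-\top}$ is non-negative and non-increasing as a quadratic form. It is dominated by the rank one matrix $\psi_0\psi_0^\top$, so it is a multiple $\theta\psi_0\psi_0^\top$. The upper left entry of the equation gives $a^2\theta'=0$.
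\end{proof}

We claim that, for a.e.\ $X$ and all $\tau<t_*$,
\begin{equation}\label{stop}
J(\tau,X)=0\ \text{ and }\ c'(u(\tau,y(\tau,X)))\ne0\quad\Longrightarrow\quad Z(t,X)=0\ \text{ for }t\ge\tau.
\end{equation}
Otherwise $\theta>0$ slightly beyond $\tau$, so that $a(\tau)=0$, $b(\tau)\ne0$, and $\tau>0$. From $a_t=\kappa(Sa-b)$ we get $a(t)=-(\kappa b)(\tau)(t-\tau)(1+o(1))$. Hence $J>0$ just after $\tau$, and $\kappa K/J\to-\infty$ as $t\downarrow\tau$. On the other hand, $dx=y_\#(J\,dX)$. For a.e.\ $X$, the lower bounds in Definition~\ref{def:diss}~\eqref{cond:ol}, taken on a countable exhaustion by compact sets, therefore apply to $K/J=R$ at almost all times with $J>0$. This contradiction proves \eqref{stop}.

\subsection{The passage to the variables $(X,Y)$}
Let $z(t,Y)$ and $\bar Z(t,Y)$ be the mirror objects. For $(X,Y)\in\Delta_L$, the curves $y(\cdot,X)$ and $z(\cdot,Y)$ meet at exactly one point $\Xi=(T,P)$, and $T\le L/c_0$. The map $\Xi$ is continuous, $T$ is monotone in each variable, and the image contains $\Gamma_L$. Put $U=u\circ\Xi$, and regard $Z$ and $\bar Z$ as functions of $(X,Y)$ by setting $t=T(X,Y)$.

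Fix any $X$, and let $\gamma=y(\cdot,X)$ and $\Phi\in C_c^1((0,t_*))$. Then
\begin{equation*}
\int\frac{\Phi(t)}{2h}\int_{\gamma-h}^{\gamma+h}(1,S)\,dx\,dt=\int\frac1{2h}\int_{\{|z(t,Y)-\gamma(t)|<h\}}\Phi(t)\,(\bar J,\bar K)\,dt\,dY.
\end{equation*}
The forward characteristics cross $\gamma$ with relative speed $2c$, and $\bar J,\bar K$ are continuous in $t$ and bounded by $C(1+S_0^2)$. Moreover, the time derivative of $\frac1{2h}\int_{\gamma-h}^{\gamma+h}u\,dx$ differs from the average of $S$ by at most $C\int_{\gamma-h}^{\gamma+h}u_x^2\,dx$. Letting $h\to0$, we find
\begin{equation}\label{cross}
\int\Phi\,dt=\int\Phi(T)\frac{\bar J}{2c}\,dY,\qquad-\int\Phi'(t)\,u(t,\gamma(t))\,dt=\int\Phi(T)\frac{\bar K}{2c}\,dY,
\end{equation}
where $Y$ runs over the characteristics meeting $\gamma$ before $t_*$. By the first identity, $\bar J$ and hence $\bar K$ vanish a.e.\ on every interval where $T(X,\cdot)$ is constant. So \eqref{cross} gives the equations for $T_Y$ and $U_Y$. The one for $P_Y$ follows from $P=\gamma(T)$.

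By \eqref{cross}, a relation which is valid for a.e.\ $(t,X)$ is valid for a.e.\ $(X,Y)$ with $\bar J>0$, and the mirror statement holds. We use this to show
\begin{equation}\label{coef}
\frac{\bar J}{2c}\,AZ=k\A(\bar Z)Z\quad\text{for a.e. }(X,Y).
\end{equation}
By the definition of $\bar Z$ we have $\bar JA=\kappa\A(\bar Z)$ for a.e.\ $(t,Y)$. This proves \eqref{coef} on $\{J>0\}$. On $\{J=0\}$ we have $Z=\diag(0,H)$. For a.e.\ $(t,X)$, $J=0$ implies $\kappa H=0$. Hence $\kappa H\bar J=\kappa H\bar K=0$ for a.e.\ $(X,Y)$ with $J=0$, and both sides of \eqref{coef} vanish there.

Substitute $t=T(X,Y)$ in the integrated form of \eqref{Zt}. By \eqref{cross} and \eqref{coef}, for a.e.\ $X$ the result is an equation of the same type in the variable $X-Y$, with coefficient $k\A(\bar Z)$. Let $M(X,\cdot)$ be the fundamental matrix for this coefficient, which is defined for every $X$. Lemma~\ref{lem:rank} provides $\theta$, and \eqref{stop} gives Theorem~\ref{thm:repr}~\eqref{repr:stop}. In the situation of \eqref{repr:bd}, we have $|K|\le BJ$ for a.e.\ $(t,X)$ with $(t,y)\in O$, and $J,K$ are continuous in $t$. This completes the proof of Theorem~\ref{thm:repr}.

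\section{Uniqueness for generic initial data}\label{sec:generic}

Let $0<\alpha<\frac12$. Let $\xi_{n,j}$, for $n\ge1$ and $j\in\mathbb Z$, be independent random variables with a common $C^1$ density supported in $[-1,1]$. Denote by $\zeta_n$ the piecewise linear function with nodes $j2^{-n}$ and values $\zeta_n(j2^{-n})=\xi_{n,j}$, and set
\begin{equation}\label{noise}
\zeta(x)=e^{-x^2}\sum_{n\ge1}2^{-\alpha n}\zeta_n(x).
\end{equation}
For $0\le s<\alpha$, the $n$th term is $O(2^{(s-\alpha)n})$ in $H^s$ and in the H\"older space $C^s_b$. So the law of $\zeta$ has compact support in $H^s\cap C^s_b$. Following \cite{HSY}, a Borel subset of a Banach space is called prevalent if all its translates have full measure for some compactly supported probability measure.

\begin{theorem}\label{thm:main}
There is a set $\W\subset\D$ with the following properties.
\begin{enumerate}
\item\label{main:1} For $d\in\W$, the NVW equation has exactly one global dissipative solution $u$. If $d_n\to d$ in $\D$ and $u_n$ is any dissipative solution with data $d_n$, then $u_n\to u$ locally uniformly on $[0,\infty)\times\Real$.
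\item\label{main:2} For $0\le s<\frac12$, the set $\W\cap(H^{1+s}\times H^s)$ is a dense $G_\delta$ subset of $H^{1+s}\times H^s$. In particular, $\W$ is residual in $\D$.
\item\label{main:3} If $d\in\D$ with $u_0',u_1\in L^\infty_\loc$ and $\sigma>0$, then $(u_0,u_1+\sigma\zeta)\in\W$ almost surely. In particular, $\W$ is prevalent in the space $\{d\in\D\mid u_0',u_1\in C_b^s\}$ for $0\le s<\frac12$.
\end{enumerate}
\end{theorem}

The proof rests on a deterministic condition on the data.

\begin{definition}[Diffuse data]\label{def:diffuse}
A function $f\in L^\infty_\loc(\Real)$ is diffuse if for all $L,V>0$ there is a finite non-decreasing function $\omega$ with $\omega(0+)=0$ such that
\begin{equation}\label{diffuse}
\meas\{X\in I\mid|f(X)-r(X)|\le\eps\}\le\omega(|I|)\,\eps
\end{equation}
for all $\eps>0$, all intervals $I\subset[-L,L]$, and all $r:[-L,L]\to\Real$ of total variation at most $V$. We call $d\in\D$ diffuse if $R_0$ and $S_0$ are diffuse.
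\end{definition}

If $f$ is diffuse, so is $\arctan f$. Indeed, if $|f|\le B$ on $[-L,L]$, truncate $r$ at $\pm\arctan B$ and apply \eqref{diffuse} to $\tan r$.

\begin{theorem}\label{thm:stab}
Let $d_1$ be diffuse and $L>0$. There is a constant $C=C(d_1,L)$ such that any two dissipative solutions $u^{(1)}$, $u^{(2)}$ with data $d_1$ and $d_2\in\D$, where $\norm{d_1-d_2}_\D\le1$, satisfy
\begin{equation*}
\sup_{\Gamma_L}|u^{(1)}-u^{(2)}|\le C\norm{d_1-d_2}_\D^{1/5}.
\end{equation*}
\end{theorem}

{\it Notation:} In the next two subsections $\delta\in(0,1]$ is any number with $\norm{d_1-d_2}_\D\le\delta$. We represent both solutions on $\Delta_L$ by Theorem~\ref{thm:repr} and distinguish them by an index $i=1,2$. By Lemma~\ref{lem:BV}, the constants depend only on $d_1$ and $L$. Note that $R_{0,1}$ and $Z_1$ are bounded on $[-L,L]$ and $\Delta_L$, and that $\norm{R_{0,1}-R_{0,2}}_2\le C\delta$. We set
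\begin{equation*}
D(s)=\delta^{2/5}+\sup_{\Delta_L\cap\{X-Y\le s\}}\big(|M_1-M_2|+|\bar M_1-\bar M_2|+|U_1-U_2|\big).
\end{equation*}

\subsection{The estimate for $\theta$}

\begin{lemma}\label{lem:theta}
There are a set $N\subset[-L,L]$ with $\meas N\le C\delta^{2/5}$ and a function $\omega$ as in Definition~\ref{def:diffuse}, where $\omega$ depends only on $d_1$ and $L$, such that
\begin{equation*}
\int_{I\setminus N}|\theta_1-\theta_2|(X,Y)\,dX\le\omega(|I|)\,D(s)
\end{equation*}
for all $Y\in[-L,L]$, $s\ge0$, and all intervals $I\subset[Y,Y+s]\cap[-L,L]$.
\end{lemma}

\begin{proof}
Call $X$ degenerate for the $i$th solution if $a_i(X,\cdot)$ has a first zero and $c'(U_i)$ vanishes there. Let $\tau=\delta^{2/5}$. Let $N$ consist of the labels which are degenerate for one of the solutions, those with $|w_1-w_2|>\tau^2$, and the null sets excluded in Definition~\ref{def:lag} and Theorem~\ref{thm:repr}.

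By Chebyshev's inequality, $\meas\{|w_1-w_2|>\tau^2\}\le C\delta^2\tau^{-4}=C\tau$. Fix $i$, and partition $[-L,L]$ by at most $C/\tau$ points $Y_j$ such that $\int_{Y_j}^{Y_{j+1}}(1+S_{0,i}^2)\le\tau$. Suppose that $X$ is degenerate with first zero $Y\in[Y_j,Y_{j+1}]$. The equation for $U_Y$ gives $|k(U_i)|\le C\tau$ on $[Y_j,Y]$, and then \eqref{angle} gives $|\beta_i(X,Y_j)-\beta_i(X,Y)|\le C\tau^2$. At the first zero $|\beta_i-w_i|=\frac\pi2$. So if $|w_1-w_2|\le\tau^2$, then
\begin{equation*}
\big|w_1(X)-\beta_i(X,Y_j)\pm\tfrac\pi2\big|\le C\tau^2
\end{equation*}
for one of the signs. By \eqref{BV} and \eqref{angleLip}, the function $\beta_i(\cdot,Y_j)$ has variation at most $C$. Since $w_1$ is diffuse, each $j$ accounts for a set of measure at most $C\tau^2$. Hence $\meas N\le C\tau$.

Next, define
\begin{equation*}
w_i^-(X,Y)=\max_{Y'\ge Y}\beta_i(X,Y')-\frac\pi2,\qquad w_i^+(X,Y)=\min_{Y'\ge Y}\beta_i(X,Y')+\frac\pi2.
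\end{equation*}
By \eqref{angle}, $a_i>0$ on $[Y,X]$ if and only if $w_i^-<w_i<w_i^+$. For $X\notin N$ we have $\theta_i=1$ in this case, and $\theta_i=0$ otherwise by Theorem~\ref{thm:repr}~\eqref{repr:stop}. For $X\in I$, \eqref{angleLip} gives $|w_1^\pm-w_2^\pm|\le CD(s)$. Thus, on $I\setminus N$, the weights $\theta_1$ and $\theta_2$ can differ only where
\begin{equation*}
|w_1-w_1^+|\le CD(s)\quad\text{or}\quad|w_1-w_1^-|\le CD(s).
\end{equation*}
Because of the supremum in \eqref{BV}, the functions $w_1^\pm(\cdot,Y)$ have variation at most $C$. The lemma follows from \eqref{diffuse} for $w_1$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:stab}}
With $\psi_{0,i}=(1,R_{0,i})^\top$ we have
\begin{equation*}
|Z_1-Z_2|\le C\big(|\theta_1-\theta_2|+|M_1-M_2|+|\psi_{0,1}\psi_{0,1}^\top-\psi_{0,2}\psi_{0,2}^\top|\big),
\end{equation*}
and the integral of the last term over $[-L,L]$ is at most $C\delta$. Let $h>0$ and $X-Y\le nh$. Cutting $[Y,X]$ at the points $Y+jh$ and applying Lemma~\ref{lem:theta} on each piece, we get
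\begin{equation}\label{Zdiff}
\int_Y^X\big(|Z_1-Z_2|+|U_1-U_2|\big)(X',Y)\,dX'\le C\delta^{2/5}+C(h+\omega(h))\sum_{j=1}^nD(jh).
\end{equation}
By \eqref{sysX}, Duhamel's formula, and the boundedness of $Z_1$, the differences of $\bar M$, $U$, $T$, and $P$ at $(X,Y)$ are bounded by $C\delta$ plus $C$ times the left hand side of \eqref{Zdiff}. The mirror argument bounds $M_1-M_2$. Hence
\begin{equation*}
D(nh)\le C\delta^{2/5}+C(h+\omega(h))\sum_{j=1}^nD(jh),
\end{equation*}
with $C$ independent of $h$ and $n$. Fix $h$ such that $C(h+\omega(h))\le\frac12$. The term $j=n$ can then be absorbed, and induction on $n$ yields $D(2L)\le C\delta^{2/5}$. By \eqref{Zdiff}, also $|\Xi_1-\Xi_2|\le C\delta^{2/5}$. Since $u^{(2)}$ is H\"older continuous with exponent $\frac12$,
\begin{equation*}
|u^{(1)}-u^{(2)}|\circ\Xi_1\le|U_1-U_2|+C|\Xi_1-\Xi_2|^{1/2}\le C\delta^{1/5}.
\end{equation*}
As $\Xi_1(\Delta_L)\supset\Gamma_L$, the theorem follows.

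\subsection{Random data are diffuse}

\begin{lemma}\label{lem:random}
If $f_0\in L^\infty_\loc(\Real)$ and $\sigma>0$, then $f=f_0+\sigma\zeta$ is almost surely diffuse.
\end{lemma}

\begin{proof}
It suffices to treat fixed integers $L$ and $V$. Constants denoted by $C$ or $C_0$ are deterministic.

{\it Step 1: A martingale.} Let $\delta_n=2^{-\alpha n}$. Let $f_n$ be the function obtained from $f$ by keeping the first $n$ terms of \eqref{noise}, and let $\mathcal F_n$ be the $\sigma$-algebra they generate. For $|X|\le L$, the variable $f(X)-f_n(X)$ is independent of $\mathcal F_n$. It is a sum of independent terms, one of which is some $\xi_{n+1,j}$ with a coefficient of at least $\delta_n/C$. So it has a density $p_{n,X}$, supported in $[-C_0\delta_n,C_0\delta_n]$, with
\begin{equation}\label{density}
0\le p_{n,X}\le C\delta_n^{-1},\qquad|p_{n,X}'|\le C\delta_n^{-2}.
\end{equation}
Set
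\begin{equation*}
\Lambda_n(r,I)=\int_Ip_{n,X}\big(r(X)-f_n(X)\big)\,dX,\qquad\Lambda_n(r)=\Lambda_n(r,[-L,L]).
\end{equation*}
The integrand is the conditional density of $f(X)$ at $r(X)$, given $\mathcal F_n$. For fixed $r$ and $X$ it is a martingale in $n$.

Choose a deterministic $B$ with $|f_n|+C_0\delta_n<B$ on $[-L,L]$ for all $n$. Truncating $r$ at $\pm B$ changes none of the $\Lambda_n$. If we then replace $r$ by $B$ outside $I$, the quantity $\Lambda_n(r)$ turns into $\Lambda_n(r,I)$, and the variation grows by at most $4B$. We therefore let $\mathcal R$ be the class of functions with variation at most $V+4B$, and put $\Lambda_n^*=\sup_{\mathcal R}\Lambda_n$. This is finite and $\mathcal F_n$-measurable, since $\Lambda_n$ is bounded and continuous on $L^1$. Because $p_{n,X}$ has integral one, for any $C_1>0$
\begin{equation}\label{occ}
\meas\{X\in I\mid|r-f_n|\le C_1\delta_n\}\le\int_{|s|\le(C_0+C_1)\delta_n}\Lambda_n(r+s,I)\,ds.
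\end{equation}
For $r\in\mathcal R$ the right hand side is at most $C\delta_n\Lambda_n^*$.

{\it Step 2: One curve.} Let $q=(1-2\alpha)/4$ and $\eta_n=2^{-qn}$. Fix $r\in\mathcal R$ and condition on $\mathcal F_n$. Split $\Lambda_{n+1}(r)-\Lambda_n(r)$ into the contributions of the dyadic cells of length $2^{-n-1}$. They have mean zero. Those of the even cells are independent, and so are those of the odd cells. The $j$th contribution is bounded by $Cm_j/\delta_n$, where $m_j\le2^{-n}$ is the measure of the part of the cell on which $|r-f_n|\le C\delta_n$. By \eqref{occ},
\begin{equation*}
\sum_j(m_j/\delta_n)^2\le C2^{-n}\delta_n^{-1}\Lambda_n^*.
\end{equation*}
Hoeffding's inequality now gives
\begin{equation}\label{hoeff}
\mathbb P\big(|\Lambda_{n+1}(r)-\Lambda_n(r)|>\eta_n(1+\Lambda_n^*)\big)\le4\exp\big(-2^n\delta_n\eta_n^2/C\big).
\end{equation}

{\it Step 3: All curves.} Let $r\in\mathcal R$ with $|r|\le B$. We can split $[-L,L]$ into at most $C/(\eta_n\delta_n)$ intervals on which $r$ oscillates by at most $\eta_n\delta_n$. Round their endpoints to $4^{-n}\mathbb Z$, and replace $r$ on each of them by a nearby element of $\eta_n\delta_n\mathbb Z$. The resulting step function is within $2\eta_n\delta_n$ of $r$ outside a set of measure $C4^{-n}/(\eta_n\delta_n)\le C\eta_n\delta_n$. At most $\exp(Cn/(\eta_n\delta_n))$ step functions arise in this way. For each of them select one $r'\in\mathcal R$ that produces it, and call the resulting finite set $\mathcal R_n$.

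If $r$ and $r'$ produce the same step function, then for $m=n$ and $m=n+1$, by \eqref{density} and \eqref{occ},
\begin{equation*}
|\Lambda_m(r)-\Lambda_m(r')|\le C\frac{\eta_n\delta_n}{\delta_n^2}\meas\{|r-f_n|\le C\delta_n\}+C\eta_n\le C\eta_n(1+\Lambda_n^*).
\end{equation*}
The ratio of $2^n\delta_n\eta_n^2$ to $1/(\eta_n\delta_n)$ is $2^{(1-2\alpha-3q)n}=2^{qn}$. Hence the probabilities in \eqref{hoeff} are summable over $r\in\mathcal R_n$ and $n\ge1$. By the Borel--Cantelli lemma there is almost surely an $n_0$ such that
\begin{equation}\label{incr}
\sup_{r\in\mathcal R}|\Lambda_{n+1}(r)-\Lambda_n(r)|\le C\eta_n(1+\Lambda_n^*)\quad\text{for }n\ge n_0.
\end{equation}

{\it Step 4: Conclusion.} Since $\sum\eta_n<\infty$, \eqref{incr} implies $\sup_n\Lambda_n^*<\infty$. Let $r$ have variation at most $V$, and let $m\ge n_0$. We use \eqref{density} up to the index $m$ and \eqref{incr} from there on. With a finite random constant $C'$, this gives
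\begin{equation*}
\sup_n\Lambda_n(r,I)\le C|I|\delta_m^{-1}+C'\eta_m.
\end{equation*}
The infimum $\omega_0(|I|)$ of the right hand side over $m\ge n_0$ tends to zero with $|I|$. For $\eps\le1$, choose $n$ with $\delta_{n+1}<\eps\le\delta_n$. Then $|f-r|\le\eps$ implies $|f_n-r|\le(1+C_0)\delta_n$, so by \eqref{occ} the left hand side of \eqref{diffuse} is at most $C\omega_0(|I|)\eps$. For $\eps>1$ it is at most $|I|\eps$.
\end{proof}

The exponent $\frac12$ is the limit of this approach. A function in $C^\alpha$ with $\alpha>\frac12$ is never diffuse, as one sees by interpolating it linearly on $1/\eps$ consecutive cells of length $\eps^{1/\alpha}$.

\subsection{The proof of Theorem~\ref{thm:main}}
For $n\ge1$, let $\W_n$ be the set of all $d\in\D$ having a neighborhood such that any two dissipative solutions with data in it differ by at most $\frac1n$ on $\Gamma_n$. This set is open. Put $\W=\bigcap_n\W_n$. Then \eqref{main:1} follows from the definition and Theorem~\ref{thm:exist}. Moreover, $\W$ intersects every space that is continuously embedded in $\D$ in a $G_\delta$ set.

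By Theorem~\ref{thm:stab}, $\W$ contains all diffuse data. Adding $\sigma\zeta$ to $u_1$ adds it to both $R_0$ and $S_0$, so Lemma~\ref{lem:random} proves the first statement in \eqref{main:3}. Prevalence follows on using the law of $(0,\zeta)$ with $s<\alpha<\frac12$. For the density in \eqref{main:2}, apply \eqref{main:3} with such an $\alpha$ to smooth compactly supported data and let $\sigma\to0$.

\section{Uniqueness for arbitrary initial data up to degenerate breaking}\label{sec:simple}

We call a point of $[0,\infty)\times\Real$ simple for $u$ if it has a neighborhood on which either both $R$ and $S$ are essentially bounded, or $c'(u)\ne0$ and one of $R$, $S$ is essentially bounded. In the second case the other family may break in an arbitrary way.

\begin{theorem}\label{thm:simple}
Let $u^{(1)}$ be a dissipative solution with data $d\in\D$ for which all points with $t<t_1$ are simple. Then every dissipative solution $u^{(2)}$ with data $d$ coincides with $u^{(1)}$ for $t<t_1$.
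\end{theorem}

\begin{proof}
Fix $L$ and $t_2<t_1$. Represent both solutions by Theorem~\ref{thm:repr}, and let $\Omega=\{T_1\le t_2\}\subset\Delta_L$. At the first zero of $a_1$ the ratio $b_1/a_1$ blows up. By Theorem~\ref{thm:repr}~\eqref{repr:bd}, for a.e.\ $X$ this can happen in $\Omega$ only at a point near which $R$ is unbounded, and there $c'(U_1)\ne0$. So in $\Omega$ the weight $\theta_1$ is $1$ before the first zero and $0$ from it on. The same is true of $\theta_2$ as long as $(M,U)$ agree, and the mirror statements hold.

Suppose that $(M,\bar M,U)$ agree on $\Omega\cap\{X-Y\le s\}$, as they do for $s=0$. We extend this to $s+h$ with $h>0$ independent of $s$. For $(X_0,Y_0)\in\Omega$ with $s<X_0-Y_0\le s+h$, consider the triangle
\begin{equation*}
\Delta'=\{X\le X_0,\ Y\ge Y_0,\ X-Y\ge s\}\subset\Omega.
\end{equation*}
If $h$ is small, then by compactness $\Xi_1(\Delta')$ lies in one of finitely many neighborhoods from the definition of simple points. By symmetry we may assume that on it $|S|\le B$, and either $|R|\le B$ or $|c'(u^{(1)})|\ge1/B$. Below, all integrals and suprema refer to $\Delta'$, and $o(1)$ tends to zero with $h$, uniformly in $\Delta'$.

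Along horizontal segments of $\Delta'$, the matrices $\bar M_i$ change by $o(1)$. For a.e.\ $Y$, at the base $X-Y=s$ either $\bar\theta_i=0$, or $\bar\theta_i=1$ and $|\bar b_i|\le B\bar a_i$. In the latter case $\bar a_i\ge(1+S_0^2)^{1/2}/C$ on the whole segment. Hence $\bar\theta_1=\bar\theta_2=\bar\theta(Y)$ in $\Delta'$, and
\begin{equation*}
\bar J_i\ge\frac{n(Y)}C,\qquad\text{where } n(Y)=\bar\theta(Y)(1+S_0^2(Y)).
\end{equation*}
Let $D=\sup(|M_1-M_2|+|U_1-U_2|)$. We claim that
\begin{equation}\label{transv}
\int|\theta_1-\theta_2|\,n\,dY\le CD\quad\text{for a.e. }X.
\end{equation}
If $|R|\le B$, the preceding argument gives $\theta_1=\theta_2$. Otherwise $k(U_1)$ and $k(U_2)$ are bounded away from zero on $\Delta'$, since $U_2=U_1+o(1)$. By \eqref{angle}, both $\beta_i$ are then monotone in $Y$, and $|\beta_{1,Y}|\ge n/C$. Where $\theta_1\ne\theta_2$, exactly one of the inequalities $|\beta_i-w|<\frac\pi2$ holds, so $\beta_1$ is within $CD$ of $w\pm\frac\pi2$. This proves \eqref{transv}.

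The equations \eqref{sys}, integrated from the base, give
\begin{align*}
\sup_X|\bar M_1-\bar M_2|&\le C\int\big(D+|\theta_1-\theta_2|\big)(1+R_0^2)\,dX,\\
D&\le C\int\big(D+\sup_X|\bar M_1-\bar M_2|\big)\,n\,dY.
\end{align*}
Insert the first inequality into the second and use Fubini's theorem and \eqref{transv}. The result is
\begin{equation*}
D\le CD\Big(\int(1+R_0^2)\,dX+\int(1+S_0^2)\,dY\Big)=o(1)D.
\end{equation*}
So $D=0$ for small $h$. Then $\theta_1=\theta_2$, and therefore $\bar M_1=\bar M_2$ in $\Delta'$. After finitely many steps $(M,\bar M,U)$, and with them $T$ and $P$, agree on $\Omega$. Since $L$ and $t_2$ were arbitrary, the theorem follows.
\end{proof}

\begin{corollary}
Let $c'>0$, $d\in\D$, and $S_0\in L^\infty(\Real)$. Then the dissipative solution is unique up to the time $t_1=(\norm\kappa_\infty\norm{\max(S_0,0)}_\infty)^{-1}$. If moreover $S_0\le0$, it is unique for all times.
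\end{corollary}

\begin{proof}
By the mirror of Section~\ref{sub:along}, along almost every forward characteristic $r=\bar b/\bar a$ solves $r_t=\kappa(r^2-R^2)$ until $\bar a$ vanishes. The mirror of \eqref{trace} bounds $r$ from below. Comparison with $r'=\norm\kappa_\infty r^2$ bounds it from above on compact subsets of $[0,t_1)$. Hence $\bar a$ does not vanish and $S$ is locally bounded for $t<t_1$, so all these points are simple.
\end{proof}

\appendix

\section{Monotone wave speeds}\label{app}

We show that for $c'>0$ our results apply to the class of solutions defined by the one-sided bound and the energy inequality alone.

\begin{lemma}
Let $c'>0$, and let $u$ be a weak solution satisfying Definition~\ref{def:diss}~\eqref{cond:ol}. Then $u$ is dissipative if and only if $\norm{R(t)}_2^2+\norm{S(t)}_2^2\le E_0$ for a.e.\ $t$.
\end{lemma}

\begin{proof}
Necessity is \eqref{energy}. For the converse we use the interaction potential of \cite{BZ}. Let $e,f\ge0$ have compact support in $t>0$, with $\norm{e(t)}_1,\norm{f(t)}_1\le E_0$. Suppose that $e_t-(ce)_x\le g_1$ and $f_t+(cf)_x\le g_2$, where $0\le g_i\in L^1$. Mollify these inequalities, differentiate $\iint_{x<x'}f(t,x)e(t,x')\,dx\,dx'$ in time, and apply Fatou's lemma. This gives
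\begin{equation}\label{inter}
2c_0\iint ef\le E_0\iint(g_1+g_2).
\end{equation}

Let $\Psi_n(r)=r^2-\max(r-n,0)^2$, so that $r^2\Psi_n'-2r\Psi_n\le0$. The functions $R$ and $c(u)_x$ are locally in $L^2$, and $R$ is locally bounded from below for $t>0$. The commutator lemma of DiPerna and Lions \cite[Lemma~II.1]{DL} therefore justifies the chain rule in \eqref{weak}, and
\begin{equation}\label{renorm}
\Psi_n(R)_t-(c\Psi_n(R))_x\le\kappa\big(2\Psi_n(R)S-\Psi_n'(R)S^2\big)\quad\text{for }t>0.
\end{equation}
Take a smooth cutoff $0\le\varphi\le1$ with compact support in $t>0$, and let $e=\varphi\Psi_n(R)$ and $f=\varphi\Psi_n(S)$. By the lower bound on $R$, we may take $g_1=C(e|S|+R^2+S^2)$ on the support of $\varphi$, with $C$ independent of $n$. For large $n$ we have $e\le2n\varphi|R|$ and $f\ge\varphi|S|\min(|S|,n)$. Distinguishing whether or not $\varphi\min(|S|,n)\ge1/\eta$, we find
\begin{equation*}
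e|S|\le\eta\,ef+\eta^{-1}(R^2+S^2)\quad\text{for all }\eta>0.
\end{equation*}
We treat $g_2$ in the same way. For small $\eta$, \eqref{inter} then bounds $\iint ef$ uniformly in $n$. So $RS$ is locally square integrable for $t>0$. Letting $n\to\infty$ in \eqref{renorm} gives \eqref{balance} for $t>0$, with $\mu=R^2dx$ and $\nu=S^2dx$.

Now apply \eqref{inter} to $e=\varphi R^2$ and $f=\varphi S^2$. We get $\norm{\varphi RS}_2^2\le C(1+\norm{\varphi RS}_2)$, where $C$ depends on $\varphi$ only through $\int\sup_x(\varphi+|\varphi_t|+|\varphi_x|)\,dt$. Hence $G$ is locally integrable up to $t=0$. Finally, \eqref{weak} implies $(R,S)(t)\rightharpoonup(R_0,S_0)$ in $L^2$ as $t\to0$, and by the energy inequality the convergence is strong. So \eqref{balance} holds with the required initial values.
\end{proof}

\end{document}
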